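\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Irreducible geodesic nets with 3 boundary vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Parsch, a geodesic net with 3 boundary vertices in a nonpositively curved plane has at most one balanced vertex. Nabutovsky and Parsch asked whether this survives a small amount of positive curvature. We show that it fails on every complete nonflat plane of nonnegative curvature and total curvature less than $\frac{2\pi}{3}$. On suitable planes of arbitrarily small total curvature, 3 fixed points bound irreducible nets with arbitrarily many vertices. We also answer their question on nets with integer multiplicities: every noncollinear triple in the Euclidean plane bounds such nets with arbitrarily many vertices.
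\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite set of points on a Riemannian surface. A geodesic net with boundary $S$ is a finite connected embedded graph whose edges are geodesics, whose vertex set contains $S$, and which satisfies
\begin{equation}\label{eq:balance}
\sum_{e\ni v}w_e\,\tau_e(v)=0
\end{equation}
with all $w_e=1$ at every vertex $v\notin S$. Here $\tau_e(v)$ is the unit tangent vector of the edge $e$ pointing away from $v$. The vertices outside $S$ are called balanced and are required to have degree at least 3. If the multiplicities $w_e$ may be any positive integers, we speak of a multinet. A net or multinet is irreducible if no proper nonempty set of its edges satisfies (\ref{eq:balance}) outside $S$. This excludes examples obtained by laying several nets over each other.

Geodesic nets are the basic examples of the stationary 1-varifolds studied by W. Allard and F. Almgren \cite{AA}. A central question about them is how many balanced vertices a given boundary can support; see the survey of A. Nabutovsky and F. Parsch \cite{NP}. In the Euclidean plane, the first nontrivial case is that of 3 boundary vertices. Parsch \cite{P} proved that such a net has at most one balanced vertex, and that the same holds for every metric of nonpositive curvature on $\mathbb{R}^2$. He also gave a counterexample with positive curvature. As recorded in \cite[Section 3.1]{NP}, that example requires total curvature at least $\pi$. It is left open there whether the theorem holds when the integral of the positive part of the curvature is sufficiently small.

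In this paper, we show that the answer is negative. We write $K$ for the Gauss curvature.

\begin{thm}\label{thm:four}
Let $g$ be a complete smooth metric on $\mathbb{R}^2$ with $K\geq0$ and $0<\int K\,dA<\frac{2\pi}{3}$. Then there is an irreducible geodesic net with 3 boundary vertices and exactly 4 balanced vertices, all of degree 3.
\end{thm}

Thus, among complete planes with $K\geq0$ and total curvature less than $\frac{2\pi}{3}$, the conclusion of Parsch's theorem characterizes the flat one. One might still hope for some larger bound on the number of vertices. There is none, even if the bound may depend on the metric and on the boundary.

\begin{thm}\label{thm:many}
For every $\varepsilon>0$, there are a complete smooth metric on $\mathbb{R}^2$ and 3 points $A_1,A_2,A_3$ with the following properties.
\begin{enumerate}
\item The curvature has compact support, $0\leq K<\varepsilon$, and $\int K\,dA<\varepsilon$.
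\item For every $m\geq1$, there is an irreducible geodesic net with boundary $\{A_1,A_2,A_3\}$ and exactly $m^2$ balanced vertices, all of degree 3.
\end{enumerate}
\end{thm}

Parsch's theorem also fails in the Euclidean plane once multiplicities are allowed. Using nested triangles, Nabutovsky and Parsch constructed multinets with arbitrarily many balanced vertices on every triangle whose half-angles have rational cosines. They asked in \cite[Section 3.1]{NP} whether the triples which bound multinets with arbitrarily many balanced vertices form a set of measure zero in $(\mathbb{R}^2)^3$. In fact, this set has full measure.

\begin{thm}\label{thm:multi}
Let $A_1,A_2,A_3$ be noncollinear points in the Euclidean plane. For every $N\geq0$, there is an irreducible multinet with boundary $\{A_1,A_2,A_3\}$ and exactly $2N+1$ balanced vertices, all of degree 3.
\end{thm}

The multinets in \cite{NP} are allowed to have crossing edges. Ours are embedded.

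The paper is arranged in the following way. In section 2, we collect the facts about geodesics and irreducibility that we need. In section 3, we use the focusing of parallel geodesics to prove theorem \ref{thm:four}. In section 4, we construct a plane in which 3 beams of parallel geodesics focus exactly. In section 5, we attach these beams to a honeycomb and obtain theorem \ref{thm:many}. Section 6 treats multinets and is independent of sections 3 to 5.

\section{Geodesics in a plane of small total curvature}

In the first two lemmas, $g$ is a metric as in theorem \ref{thm:four}.

\begin{lem}\label{lem:simple}
Every geodesic is injective. Two geodesic rays which leave a point $O$ at an angle of $\frac{2\pi}{3}$ do not meet again.
\end{lem}

\begin{proof}
A geodesic which is not injective contains a simple loop. The loop bounds a disc with an interior angle $\alpha>0$ at the base point. By the Gauss--Bonnet theorem, this disc has total curvature $\pi+\alpha$, which is impossible.

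Suppose the two rays meet again, and restrict them to compact initial segments which contain an intersection point other than $O$. Since geodesics are injective, the rays lie on different complete geodesics. Their intersections are therefore transversal, and the segments have finitely many of them. Let $Q$ be the first one after $O$ along the first ray. The two arcs from $O$ to $Q$ bound a disc. Its interior angle at $O$ is $\alpha\in\{\frac{2\pi}{3},\frac{4\pi}{3}\}$, and its interior angle at $Q$ is some $\beta>0$. Its total curvature is $\alpha+\beta>\frac{2\pi}{3}$, which is again impossible.
\end{proof}

\begin{lem}\label{lem:focal}
Let $\gamma$ be a unit speed geodesic with $K(\gamma(0))>0$. The solution of
\begin{equation}\label{eq:jacobi}
u''+K(\gamma(t))u=0,\qquad u(0)=1,\quad u'(0)=0
\end{equation}
has a first positive zero $T$, and $u'(T)<0$.
\end{lem}

\begin{proof}
Since $u''(0)<0$, there is $t_0>0$ such that $u>0$ on $[0,t_0]$ and $u'(t_0)<0$. The function $u$ is concave as long as it is positive. Hence $u'\leq u'(t_0)<0$ from $t_0$ until $u$ vanishes, which happens in finite time.
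\end{proof}

The next lemma holds on any surface and will be applied to all of our examples.

\begin{lem}\label{lem:irreducible}
Suppose that a net or multinet has the following properties.
\begin{enumerate}
\item Each balanced vertex has degree 3, and no two of its 3 tangent vectors are parallel.
\item Each edge has a balanced endpoint.
\item The subgraph spanned by the balanced vertices is connected.
\end{enumerate}
Then it is irreducible.
\end{lem}

\begin{proof}
Consider a nonempty set of edges which satisfies (\ref{eq:balance}) outside $S$. By (1), it contains either all or none of the edges at each balanced vertex. By (2), it contains all of them at some balanced vertex. By (3), this is then true at every balanced vertex. Using (2) again, the set contains every edge.
\end{proof}

\section{A net with 4 balanced vertices}

In the Euclidean plane, take a symmetric tripod and split each of its 3 ends into two rays, keeping all angles equal to $\frac{2\pi}{3}$. The 6 rays form 3 parallel pairs. We show that positive curvature at the center makes the rays of each pair meet, provided that the tripod is small.

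\begin{proof}[Proof of theorem \ref{thm:four}]
Choose a point $O$ with $K(O)>0$ and unit vectors $e_1,e_2,e_3$ at $O$ with $e_1+e_2+e_3=0$. For small $\rho>0$, let
\begin{equation}
B_j=\exp_O(-\rho e_j),\qquad j=1,2,3,
\end{equation}
and let $e_i^j$ be the parallel transport of $e_i$ along the segment $OB_j$. For $i\neq j$, define
\begin{equation}
\gamma_i^j(t)=\exp_{B_j}(te_i^j),\qquad \gamma_i(t)=\exp_O(te_i).
\end{equation}
The 3 segments $OB_j$ are balanced at $O$. At $B_j$, the segment to $O$ has direction $e_j^j$. It is therefore balanced with the two rays $\gamma_i^j$, $i\neq j$.

\emph{Step 1: the rays of each pair meet.} Fix $i$, and let $j,l$ be the other two indices. Let $u_i$ and $T_i$ be given by lemma \ref{lem:focal} for $\gamma_i$. Choose $\eta>0$ such that $T_i$ is the only zero of $u_i$ in $[0,T_i+\eta]$. By lemma \ref{lem:simple}, there are Fermi coordinates $(x,y)$ on a thin neighborhood of $\gamma_i([-2\eta,T_i+3\eta])$, in which $\gamma_i(t)=(t,0)$.

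As $\rho$ varies, $\gamma_i^j$ is a smooth variation of $\gamma_i$ through geodesics. Its Jacobi field $J$ at $\rho=0$ satisfies $J(0)=-e_j$. We also have $J'(0)=0$, because the initial velocity is parallel along the segment $OB_j$. The components of $-e_j$ and $-e_l$ normal to $e_i$ are $\frac{\sqrt3}{2}$ and $-\frac{\sqrt3}{2}$ in some order. Consequently, after a short backward extension, $\gamma_i^j$ and $\gamma_i^l$ are graphs over $0\leq x\leq T_i+\eta$ of functions
\begin{equation}
y_\pm(x)=\pm\frac{\sqrt3}{2}\rho\,u_i(x)+O(\rho^2),
\end{equation}
where the error is measured in $C^1$. Thus $(y_+-y_-)/(\sqrt3\rho)$ converges to $u_i$ in $C^1$. Since $u_i'(T_i)\neq0$, for small $\rho$ the graphs meet at exactly one point $A_i$, and $A_i\to\gamma_i(T_i)$ as $\rho\to0$. We cut both rays at $A_i$.

\emph{Step 2: there are no other intersections.} Use normal coordinates at $O$. The 3 rays in the directions $-e_j$ divide the coordinate plane into 3 open convex sectors. Let $V_i$ be the sector which contains $e_i$. We can fix a small $r>0$ such that, for all small $\rho$ and $0\leq t\leq r$, the coordinate velocity of $\gamma_i^j(t)$ belongs to $V_i$. Since $B_j\in\partial V_i$, it follows that
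\begin{equation}
\gamma_i^j((0,r])\subset V_i.
\end{equation}
Hence these initial arcs do not meet the 3 central segments, and those with different lower indices do not meet each other.

By lemma \ref{lem:simple}, the compact arc $\gamma_i([r,T_i+1])$ has positive distance from $\gamma_k([0,T_k+1])$ for $k\neq i$, and in particular from $O$. As $\rho\to0$, the geodesics $\gamma_i^j$ converge uniformly to $\gamma_i$ on $[0,T_i+1]$, and the central segments shrink to $O$. Therefore, for small $\rho$, the remaining part of $\gamma_i^j$ meets neither the central segments nor an edge with a different lower index.

We have obtained an embedded net with boundary $\{A_1,A_2,A_3\}$ and balanced vertices $O,B_1,B_2,B_3$. It is irreducible by lemma \ref{lem:irreducible}.
\end{proof}

\section{A plane with 3 lenses}

To obtain more vertices, we need many parallel geodesics to pass through the same point. In this section, we construct a metric for which a whole interval of them does so.

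Fix a smooth convex function $a:\mathbb{R}\to\mathbb{R}$ with
\begin{equation}
a(x)=0\ \text{ for }x\leq2,\qquad a(x)=x-3\ \text{ for }x\geq4.
\end{equation}
Fix also a smooth even function $b:\mathbb{R}\to[0,1]$ which equals 1 on $[-\frac12,\frac12]$ and has support in $(-1,1)$. Let $H_1=\{x\geq2,\ |y|\leq1\}$, and let $H_2$, $H_3$ be its rotations about the origin by $\frac{2\pi}{3}$ and $\frac{4\pi}{3}$. These half-strips are disjoint.

Let $D$ be the open disc of radius 6 about the origin. For $0<\delta<\frac16$, define a smooth metric $g_\delta$ on $D$ as follows. On $H_1\cap D$, put
\begin{equation}\label{eq:metric}
g_\delta=dx^2+\varphi^2dy^2,\qquad \varphi(x,y)=1-\delta a(x)b(y)>\frac12.
\end{equation}
On $H_2\cap D$ and $H_3\cap D$, use the rotated copies of (\ref{eq:metric}). Elsewhere, use the Euclidean metric. The lines $y=\mathrm{const}$ are geodesics of (\ref{eq:metric}), and its curvature is
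\begin{equation}
K=-\frac{\varphi_{xx}}{\varphi}=\frac{\delta a''(x)b(y)}{\varphi}.
\end{equation}
Since $dA=\varphi\,dx\,dy$ and $\int a''=1$, we have
\begin{equation}\label{eq:curvature}
0\leq K\leq2\delta\max a'',\qquad \int_DK\,dA=3\delta\int b\leq6\delta.
\end{equation}
Moreover, $K$ vanishes where $x^2+y^2>17$.

Next, we extend the metric to a complete plane. Let $C$ be the circle $x^2+y^2=25$, with arc length $s$ and geodesic curvature $k(s)$ measured in $g_\delta$. As $\delta\to0$, the metric converges smoothly to the Euclidean one. Hence $k>0$ for small $\delta$. The metric is flat near $C$. In Fermi coordinates, with $t$ the signed outward distance from $C$, it is therefore
\begin{equation}\label{eq:collar}
dt^2+(1+tk(s))^2ds^2.
\end{equation}
Remove the part of $D$ outside $C$ and attach $C\times[0,\infty)$ with the metric (\ref{eq:collar}). The result is a complete smooth surface $M_\delta$ diffeomorphic to $\mathbb{R}^2$. The attached part is flat, so the bounds (\ref{eq:curvature}) hold on $M_\delta$.

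Let $C_1=C\cap\{x>0,\ |y|\leq\frac14\}$ and $W_1=C_1\times[0,\infty)$. For $|c|\leq\frac14$, let $\ell_c$ be the geodesic ray in $M_\delta$ which starts at $(0,c)$ in the direction $\partial_x$. It follows the line $y=c$ until it crosses $C_1$.

\begin{prop}\label{prop:focus}
For small $\delta$, there is a point $A_1\in W_1$ such that every $\ell_c$, $|c|\leq\frac14$, reaches $A_1$. Between $C_1$ and $A_1$, these geodesics stay in $W_1$, and any two of them meet only at $A_1$.
\end{prop}

\begin{proof}
On $D\cap\{x>4,\ |y|<\frac12\}$, set
\begin{equation}
R=\frac1\delta+3-x,\qquad\theta=\delta y.
\end{equation}
Then (\ref{eq:metric}) becomes $dR^2+R^2d\theta^2$. Reading $(R,\theta)$ as polar coordinates about a point $F$, we obtain an isometric embedding $\iota$ of a neighborhood of $C_1$ into the Euclidean plane. It sends the lines $y=c$ to distinct lines directed toward $F$. We need to check that this picture remains valid in $M_\delta$ all the way to $F$.

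Parametrize $\iota(C_1)$ by arc length as $\sigma(s)$, $-L\leq s\leq L$, with unit tangent $T$ and outward unit normal $N$. We have
\begin{equation}
T'=-kN,\qquad N'=kT.
\end{equation}
As $\delta\to0$, the total turning of $\sigma$ tends to $2\sin^{-1}\frac1{20}$, so we may assume it is less than $\frac\pi2$. The outward normal rays of such a convex arc are disjoint. By (\ref{eq:collar}), the formula
\begin{equation}
\iota(s,t)=\sigma(s)+tN(s)
\end{equation}
extends $\iota$ to an isometric embedding of $W_1$. By the symmetry $y\mapsto-y$, the geodesic $\ell_0$ is normal to $C_1$. Hence $F=\sigma(0)+t_0N(0)$ with $t_0=\frac1\delta-2>0$. We define $A_1=\iota^{-1}(F)$.

It remains to show that each segment from a point $\sigma(s_0)$ to $F$ lies in $\iota(W_1)$. Consider the convex set
\begin{equation}
Z=\{p:\ \langle p-\sigma(-L),T(-L)\rangle\geq0,\ \langle p-\sigma(L),T(L)\rangle\leq0\}.
\end{equation}
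It contains the arc $\sigma$, since the total turning is less than $\frac\pi2$. It also contains $F$, since $\langle N(0),T(-L)\rangle>0>\langle N(0),T(L)\rangle$. Therefore, it contains the segment. Let $p$ be a point of the segment and put
\begin{equation}
q(s)=\langle p-\sigma(s),N(s)\rangle,\qquad\text{so that}\quad q'(s)=k(s)\langle p-\sigma(s),T(s)\rangle.
\end{equation}
The lines $y=c$ cross $C_1$ outward, which gives $q(s_0)\geq0$. From $p\in Z$, we get $q'(-L)\geq0\geq q'(L)$. Hence $q'$ vanishes at a maximum point $s_1$ of $q$, even if $s_1$ is an endpoint. It follows that
\begin{equation}
p=\sigma(s_1)+q(s_1)N(s_1),\qquad q(s_1)\geq0.
\end{equation}
Thus $p\in\iota(W_1)$. The preimages of these segments are the continuations of the geodesics $\ell_c$, and the proposition follows.
\end{proof}

The rotation by $\frac{2\pi}{3}$ extends to an isometry of $M_\delta$. It produces two more beams, which focus at points $A_2\in W_2$ and $A_3\in W_3$. The sets $W_1,W_2,W_3$ are disjoint, since they lie over disjoint arcs of $C$.

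\section{Nets with arbitrarily many vertices}

We now join the 3 beams in the flat center of $M_\delta$. The pattern used for this is the regular honeycomb with $m$ rays in each of 3 directions, familiar from the work of A. Knutson and T. Tao \cite{KT} and from tropical geometry.

\begin{proof}[Proof of theorem \ref{thm:many}]
Choose $\delta$ so small that proposition \ref{prop:focus} holds and both upper bounds in (\ref{eq:curvature}) are less than $\varepsilon$. This gives (1). The surface $M_\delta$ and the points $A_1,A_2,A_3$ are fixed from now on.

Let $\Delta$ be the equilateral triangle of side $\frac12$ centered at the origin whose outward normals $e_1,e_2,e_3$ point along $H_1,H_2,H_3$. The metric is Euclidean near $\Delta$. Divide $\Delta$ into $m^2$ congruent equilateral triangles by lines parallel to its sides, and take their centers as vertices. Join two centers by a segment when their triangles share a side. For each small side contained in the side of $\Delta$ with normal $e_i$, draw the geodesic ray from the corresponding center in the direction $e_i$.

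At each center, the 3 edges point along the outward normals of an equilateral triangle. Hence (\ref{eq:balance}) holds. Inside each small triangle, the graph consists of the 3 segments from the center to the midpoints of the sides, so it is embedded in $\Delta$.

The $m$ rays in the direction $e_1$ lie on distinct geodesics $\ell_c$ with $|c|<\frac14$. By proposition \ref{prop:focus}, they reach $A_1$ and do not meet earlier. We cut them there, and do the same in the other two directions. Between $\partial\Delta$ and $C$, rays of different directions lie in the disjoint open half-strips erected on the 3 sides of $\Delta$. Beyond $C$, they lie in the disjoint sets $W_i$.

The result is an embedded net with boundary $\{A_1,A_2,A_3\}$ and $m^2$ balanced vertices of degree 3. The adjacency graph of the small triangles is connected, so the net is irreducible by lemma \ref{lem:irreducible}.
\end{proof}

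\begin{rmk}
Each boundary vertex of this net has degree $m$. Thus theorem \ref{thm:many} does not rule out a bound on the number of balanced vertices in terms of the number of edges which end at the boundary.
\end{rmk}

\section{Multinets in the Euclidean plane}

Equation (\ref{eq:balance}) is preserved when all multiplicities are multiplied by the same number. It is therefore enough to construct multinets with positive rational multiplicities and clear denominators at the end. We call a balanced vertex regular if it satisfies condition (1) of lemma \ref{lem:irreducible}.

\begin{lem}\label{lem:tripod}
Every noncollinear triple $A_1,A_2,A_3$ bounds a tripod with positive rational multiplicities and a regular balanced vertex.
\end{lem}

\begin{proof}
Let $O$ be the centroid of the triangle and let $w_i^0=|A_i-O|$. For $w=w^0$, the point $O$ is a critical point of
\begin{equation}
L_w(x)=\sum_{i=1}^3w_i|x-A_i|.
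\end{equation}
The Hessian of the $i$-th term at $O$ is positive semidefinite, with kernel spanned by $A_i-O$. These 3 directions are distinct, so the Hessian of $L_{w^0}$ is positive definite. By the implicit function theorem, $L_w$ has a critical point inside the triangle for every $w$ near $w^0$. Choose $w$ rational and join this point to $A_1,A_2,A_3$.
\end{proof}

To add vertices, we subdivide the triangle of forces at a junction, as in the reciprocal diagrams of J. C. Maxwell \cite{M}. The following theorem of J. H. J. Almering allows us to keep the multiplicities rational.

\begin{thm}[\cite{Al}]\label{thm:almering}
If a nondegenerate triangle has rational side lengths, then the points at rational distance from all 3 of its vertices are dense in the plane.
\end{thm}

\begin{lem}\label{lem:split}
In a multinet with rational multiplicities, a regular vertex can be replaced by a triangle with 3 regular vertices. The new multiplicities are rational, and the multinet is unchanged outside an arbitrarily small disc.
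\end{lem}

\begin{proof}
Place the vertex at the origin. Let $f_i=w_i\tau_i$, $i=1,2,3$, be its weighted tangent vectors. Since $f_1+f_2+f_3=0$ and the vertex is regular, there is a nondegenerate triangle $P_1P_2P_3$ with
\begin{equation}
f_1=P_3-P_2,\qquad f_2=P_1-P_3,\qquad f_3=P_2-P_1.
\end{equation}
Its side lengths $w_i$ are rational. By theorem \ref{thm:almering}, it has an interior point $Q$ such that all $|P_i-Q|$ are rational. Write $Q=\sum\lambda_iP_i$ with $\lambda_i>0$ and $\sum\lambda_i=1$. For small $t>0$, the point
\begin{equation}
x_i=\frac{t}{\lambda_i}f_i
\end{equation}
lies on the $i$-th edge. We compute
\begin{equation}\label{eq:parallel}
P_3-Q=\lambda_2f_1-\lambda_1f_2=\frac{\lambda_1\lambda_2}{t}(x_1-x_2),
\end{equation}
and the same identity holds after cyclic permutations of the indices.

Remove the 3 segments from the origin to the points $x_i$. Insert the sides of the triangle $x_1x_2x_3$, and give the side opposite to $x_i$ the multiplicity $|P_i-Q|$. By (\ref{eq:parallel}), the weighted tangent vectors at $x_1$ are
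\begin{equation}
P_3-P_2,\qquad Q-P_3,\qquad P_2-Q.
\end{equation}
Their sum is zero, and no two are parallel because $Q$ is an interior point. Hence $x_1$ is a regular balanced vertex. The same holds for $x_2$ and $x_3$. For small $t$, the new triangle meets no other part of the multinet.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:multi}]
Start with the tripod of lemma \ref{lem:tripod} and apply lemma \ref{lem:split} $N$ times. Each step increases the number of balanced vertices by 2 and preserves the 3 conditions of lemma \ref{lem:irreducible}. After clearing denominators, we obtain an irreducible multinet with boundary $\{A_1,A_2,A_3\}$ and $2N+1$ balanced vertices of degree 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} W. K. Allard and F. J. Almgren, Jr., \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. 34 (1976), 83--97.

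\bibitem{Al} J. H. J. Almering, \emph{Rational quadrilaterals}, Indag. Math. 25 (1963), 192--199.

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb{C})$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{M} J. C. Maxwell, \emph{On reciprocal figures and diagrams of forces}, Philos. Mag. (4) 27 (1864), 250--261.

\bibitem{NP} A. Nabutovsky and F. Parsch, \emph{Geodesic nets: some examples and open problems}, Exp. Math. 32 (2023); arXiv:1904.00483.

\bibitem{P} F. Parsch, \emph{Geodesic nets with three boundary vertices}, arXiv:1803.03728.

\end{thebibliography}

\end{document}
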